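\documentclass{amsart}
\usepackage{amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\bU}{\mathbf U}
\newcommand{\cT}{\mathcal T}
\newcommand{\cE}{\mathcal E}
\newcommand{\Hs}{\R^{n+1}_+}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator*{\osc}{osc}

\title[A symmetry result for fractional phase separation]
{A gradient inequality and a symmetry result in dimension three
for fractional phase separation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider positive entire solutions of
\[
(-\Delta)^s u=-uv^2,\qquad (-\Delta)^s v=-vu^2,
\]
with $s\in(0,1)$, growing at most like a power less than $2s$.
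We prove that monotone solutions in $\R^3$ and stable solutions in $\R^2$
are one-dimensional, for every $s$. The proof rests on a sharp pointwise
gradient inequality for the extension of a nonnegative $s$-subharmonic
function, from which we deduce that non-flat planar cones are unstable.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the system
\begin{equation}\label{sys}
\left\{\begin{array}{l}
(-\Delta)^s u=-uv^2,\\
(-\Delta)^s v=-vu^2,\\
u,v>0,
\end{array}\right.\qquad\text{in }\R^n,
\end{equation}
where $n\ge2$, $s\in(0,1)$ and
\[
(-\Delta)^su(x)=\mathrm{P.V.}\int_{\R^n}\big(u(x)-u(z)\big)K(x-z)\,dz,
\qquad K(z)=c_{n,s}|z|^{-n-2s}.
\]
This integral diverges if $u$ grows like $|x|^{2s}$. We allow any smaller
power: by a \emph{solution} we mean a pair $u,v\in C^2_{loc}(\R^n)$ that
satisfies \eqref{sys} and
\begin{equation}\label{growth}
u(x)+v(x)\le C(1+|x|)^\gamma\qquad\text{for some }\gamma<2s.
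\end{equation}

For $s=1$, system \eqref{sys} describes the interface between two strongly
repelling Bose--Einstein condensates. Berestycki, Lin, Wei and Zhao
\cite{BLWZ} asked, by analogy with the conjecture of De Giorgi, whether its
monotone solutions depend on one variable only. They proved this in the plane
for solutions of linear growth. Monotonicity was replaced by stability in
\cite{BTWW}, and linear growth by algebraic growth in \cite{Fa}. In higher
dimension, symmetry holds under linear growth \cite{Wa1,Wa2}, and under
algebraic growth together with uniform limits at infinity \cite{FS}.
For the Allen--Cahn equation itself, see the recent works \cite{CFS,LLW,OA}.

Motivated by this question, Dipierro and Pinamonti \cite{DP} studied
fractional systems. Using a geometric Poincar\'e inequality in the spirit of
\cite{SZ,SV}, they proved the symmetry of bounded monotone or stable
solutions in the plane, under a sign condition on the coupling. Fazly and
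Sire \cite{FaS} obtained further results for bounded solutions, including
dimension three when $s\ge1/2$. These theorems do not reach \eqref{sys},
which has no bounded solutions \cite{TVZ1,TVZ2}. For \eqref{sys}, uniform
H\"older estimates are due to Terracini, Verzini and Zilio
\cite{TVZ1,TVZ2}, the segregated limits are studied in \cite{TZ}, and Wang
and Wei \cite{WW} carried out a blow-down analysis and studied the uniqueness
of the one-dimensional profile.

The method of \cite{DP} needs the energy in a ball of radius $R$ to be
$O(R^2)$. A solution of \eqref{sys} that grows like $|x|^{s+\kappa}$ has
energy of order $R^{n+2\kappa}$, so the method is confined to $n=2$ and to
growth at most $|x|^s$. Our aim is to treat the whole range \eqref{growth},
and dimension three.

\bigskip

We use the extension of \cite{CS}. Let $a=1-2s$, $X=(x,y)\in\Hs$, and
\begin{equation}\label{poisson}
U(x,y)=\int_{\R^n}P(x-z,y)u(z)\,dz,\qquad
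P(x,y)=\frac{c'_{n,s}\,y^{2s}}{(|x|^2+y^2)^{(n+2s)/2}},
\end{equation}
with $\int P\,dx=1$. Define $V$ likewise and put $\bU=(U,V)$. We fix
$c_{n,s}$ so that $(-\Delta)^su=-\lim_{y\to0}y^aU_y$; another choice only
multiplies $u$ and $v$ by a constant. Then $\bU$ solves, with $\beta=1$,
\begin{equation}\label{ext}
\left\{\begin{array}{ll}
\dv(y^a\nabla U)=\dv(y^a\nabla V)=0&\text{in }\Hs,\\
y^aU_y=\beta uv^2,\quad y^aV_y=\beta vu^2&\text{on }\{y=0\}.
\end{array}\right.
\end{equation}
Other values $\beta>0$ will arise from scaling. We write $B_r(x)$ for balls
in $\R^n$, $B_r^+(x)$ for half-balls in $\Hs$, and $H^1_a$ for the Sobolev
space with weight $y^a$. Test functions need not vanish on $\{y=0\}$.

\begin{defn}
A solution is \emph{monotone} in the direction $\xi\in S^{n-1}$ if
$\partial_\xi u>0>\partial_\xi v$ in $\R^n$.
\end{defn}

\begin{defn}
A solution is \emph{stable} if, for all compactly supported
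$\zeta_1,\zeta_2\in H^1_a$,
\[
Q(\zeta_1,\zeta_2):=\int_{\Hs}y^a\big(|\nabla\zeta_1|^2+|\nabla\zeta_2|^2\big)
+\beta\int_{\R^n}\big(v^2\zeta_1^2+u^2\zeta_2^2-4uv\zeta_1\zeta_2\big)\ge0.
\]
\end{defn}

Here $Q$ is the second variation of the energy in the direction
$(\zeta_1,-\zeta_2)$. Monotone solutions are stable (Lemma \ref{mon}).

Our first result concerns a single function.

\begin{theorem}\label{T1}
Let $u\ge0$ be continuous, with $u\le C(1+|x|)^\gamma$ for some $\gamma<2s$
and $(-\Delta)^su\le0$ in the sense of distributions in $\R^n$. Then
\begin{equation}\label{grad}
y|\nabla U|^2\le 2s\,UU_y\qquad\text{in }\Hs.
\end{equation}
\end{theorem}

Equality holds everywhere for $u=(x_1)_+^s$, whose extension is
\[
\Lambda(x_1,y)=2^{-s}\Big(x_1+\sqrt{x_1^2+y^2}\Big)^s.
\]

The second result is a geometric inequality for planar cones. Set
\[
\cT_U:=|\nabla_xU|^2\,\Big|\nabla\frac{\nabla_xU}{|\nabla_xU|}\Big|^2
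\quad\text{where }\nabla_xU\ne0,\qquad \cT_U:=0\quad\text{elsewhere},
\]
and let $\av f=\int_Sy^af$, where $S$ is the upper unit half-sphere.

\begin{theorem}\label{T2}
Let $n=2$ and $0<\kappa<s$. Let
$U\in H^1_{a,loc}\cap C(\overline{\R^3_+})$ be a nonzero solution of
$\dv(y^a\nabla U)=0$, homogeneous of degree $s+\kappa$. Assume \eqref{grad}
and
\begin{equation}\label{noflux}
\int_{\Hs}y^a\nabla U\cdot\nabla(U\eta)=0
\quad\text{for all compactly supported Lipschitz }\eta.
\end{equation}
Then
\[
\av{\cT_U}>\kappa^2\av{|\nabla_xU|^2}.
\]
\end{theorem}

Stability gives the opposite inequality, with the same constant $\kappa^2$.
This leads to the main result.

\begin{theorem}\label{T3}
Let $s\in(0,1)$ and let $(u,v)$ be a solution of \eqref{sys},
\eqref{growth}. Suppose that either
\[
\text{$n=2$ and $(u,v)$ is stable,}
\]
or
\[
\text{$n=3$ and $(u,v)$ is monotone in some direction.}
\]
Then there are $e\in S^{n-1}$ and $u_0,v_0:\R\to(0,\infty)$ such that
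\[
u(x)=u_0(e\cdot x),\qquad v(x)=v_0(e\cdot x).
\]
Moreover, $u+v\le C(1+|x|)^s$.
\end{theorem}

We will obtain it from a statement valid in all dimensions.

\begin{theorem}\label{T4}
The conclusions of Theorem \ref{T3} hold for every $n\ge2$ and every stable
solution that is monotone in $n-2$ linearly independent directions.
\end{theorem}

The strict inequality in Theorem \ref{T2} is a nonlocal effect. For $s=1$
the segregated limits are the positive and negative parts of harmonic
functions. The planar cone $x_1x_2$ then gives equality in the corresponding
inequality, and $x_1x_2+x_3$ is monotone in $\R^3$ without being
one-dimensional.

We do not treat solutions that are merely integrable against
$(1+|x|)^{-n-2s}$, systems with two different orders, or solutions with a
single direction of monotonicity in dimension $n\ge4$.

Several tools come from earlier work. Theorem \ref{T1} is proved by a
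maximum principle for an auxiliary function, like Modica's estimate
\cite{Mo}. The frequency formula and the compactness of Section
\ref{sec:reg} are those of \cite{TVZ1,TVZ2,WW}. Lemmas \ref{mon} and
\ref{poin} are essentially in \cite{DP}. The use of the interaction between
the positive and negative parts of a derivative, in Lemma \ref{BV} and
Section \ref{sec:end}, goes back to Cinti, Serra and Valdinoci \cite{CSV};
see also \cite{FiS}. Testing stability on a cone with a critical power of
the radius is the idea of Simons \cite{Sim}.

\section{A gradient inequality and proof of Theorem \ref{T1}}

For a solution $U$ of $\dv(y^a\nabla U)=0$ put
\[
\Theta:=y^{2-2s}|\nabla U|^2-2s\,y^{1-2s}UU_y.
\]

\begin{lemma}\label{maxp}
On the set $\{\Theta>0\}$ we have $\Delta\Theta+b\cdot\nabla\Theta\ge0$ for
a continuous vector field $b$.
\end{lemma}

\begin{proof}
Let $F=y^{1-s}U$ and $p=\nabla F-(F/y)e_y$. Then
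$\Theta=|p|^2-s^2F^2/y^2$, and the equation for $U$ becomes
\[
\Delta F=\frac{p\cdot e_y}{y}+\frac{s^2F}{y^2}.
\]
We have $\partial_j(F/y)=p_j/y$ and
$\partial_jp=\partial_j\nabla F-(p_j/y)e_y$. Hence
\[
\nabla\Theta=2\,(D^2F-\Delta F\,\mathrm{Id})\,p .
\]
The matrix in parentheses is divergence free, so
\[
\Delta\Theta=2\big(|D^2F|^2-(\Delta F)^2\big)-\Theta_y/y .
\]
Finally,
\[
|D^2F|^2|p|^2\ge|D^2F\,p|^2=\big|\Delta F\,p+\tfrac12\nabla\Theta\big|^2
\ge(\Delta F)^2|p|^2+\Delta F\,p\cdot\nabla\Theta .
\]
Since $p\ne0$ where $\Theta>0$, we can take
$b=e_y/y-2\Delta F\,p/|p|^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Choose $\gamma'$ with $\max\{\gamma,0\}<\gamma'<2s$. The function
$w_0=(1+|x|^2)^{\gamma'/2}$ is subharmonic, because $n\ge2$. Its spherical
means increase with the radius, so $(-\Delta)^sw_0\le0$.

Let $f$ be the mollification at scale $\varepsilon$ of
$\max\{u,\varepsilon w_0\}$. Then $f$ is smooth, $(-\Delta)^sf\le0$, and
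\begin{equation}\label{fbd}
f\ge c(1+|x|)^{\gamma'},\qquad |D^jf|\le C(1+|x|)^{\gamma'-j},\quad j=0,1,2,
\end{equation}
with constants depending on $\varepsilon$. As $\varepsilon\to0$, the
extension of $f$ converges to that of $u$ in $C^1_{loc}(\Hs)$. It is
therefore enough to prove \eqref{grad} for the extension of $f$, which we
now call $U$.

Put $Z=y^aU_y$ and
\[
Y=2sU-yU_y=(n+2s)\int_{\R^n}P(x-z,y)\frac{y^2}{|x-z|^2+y^2}\,f(z)\,dz .
\]
For $\delta>0$, the function $\Theta$ associated with the solution
$U+\delta y^{2s}$ is
\[
\Theta_\delta=y^{2-2s}|\nabla_xU|^2-Y(Z+2s\delta).
\]
It is continuous up to $\{y=0\}$. There it is negative, since $Y=2sf>0$ and
$Z=-(-\Delta)^sf\ge0$.

Let $R=|X|$ be large. The functions $R^{-\gamma'}f(R\,\cdot)$ are bounded by
$C(1+|x|)^{\gamma'}$, and are bounded in $C^2$ on compact sets away from the
origin. Hence
\[
y^{1-s}|\nabla_xU|\le CR^{\gamma'-s},\qquad |Z|\le CR^{\gamma'-2s},
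\qquad Y\le CR^{\gamma'} .
\]
A fixed proportion of $B_y(x)$ lies outside $B_{R/4}$, so \eqref{fbd} also
gives $Y\ge cR^{\gamma'}$. Thus
$\Theta_\delta\le CR^{2\gamma'-2s}-c\delta R^{\gamma'}<0$ for large $R$,
because $\gamma'<2s$.

If $\Theta_\delta$ were positive somewhere, the set of its maximum points
would be a nonempty compact subset of $\Hs$. By Lemma \ref{maxp} and the
strong maximum principle this set would also be open, which is impossible.
So $\Theta_\delta\le0$, and we let $\delta\to0$.
\end{proof}

\section{Regularity theory and limits of rescaled solutions}\label{sec:reg}

Let $(u,v)$ be a solution. By interior regularity \cite{Si}, $u$ and $v$ are
smooth. All $x$-derivatives of $\bU$ and of $y^a\bU_y$ are then continuous
up to $\{y=0\}$, which justifies the integrations by parts below.

Denote by $\partial^+B_r^+(x)$ the spherical part of the boundary, and set
\[
D=\int_{B_r^+(x)}y^a|\nabla\bU|^2,\qquad I=\beta\int_{B_r(x)}u^2v^2,\qquad
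h=\int_{\partial^+B_r^+(x)}y^a|\bU|^2,
\]
\[
H(x,r)=r^{2s-n-1}h,\qquad N(x,r)=r(D+I)/h .
\]
By Theorem \ref{T1}, $U$ and $V$ increase with $y$. Comparing Poisson
kernels, we get
\begin{equation}\label{sup}
c\sup_{B_r^+(x)}|\bU|^2\le H(x,r)\le C|\bU(x,r)|^2 .
\end{equation}

\begin{lemma}\label{alm}
The function $N(x,\cdot)$ is nondecreasing. It tends to $0$ as $r\to0$ and,
as $r\to\infty$, to a limit $d\in(0,2s)$ that does not depend on $x$.
Moreover,
\begin{equation}\label{defect}
N'\ge\frac{2r}{h}\int_{\partial^+B_r^+(x)}y^a
\Big|\partial_r\bU-\frac Nr\bU\Big|^2+\frac{2sI}{h},
\end{equation}
and, for $r<R$,
\begin{equation}\label{doubling}
\Big(\frac Rr\Big)^{2N(x,r)}\le\frac{H(x,R)}{H(x,r)}
\le e^{2}\Big(\frac Rr\Big)^{2N(x,R)} .
\end{equation}
\end{lemma}

\begin{proof}
Take $x=0$ and let $J=\int_{\partial^+B_r^+}y^a|\partial_r\bU|^2$. Testing
\eqref{ext} with $\bU$ and with $X\cdot\nabla\bU$ gives
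\[
\int_{\partial^+B_r^+}y^a\,\bU\cdot\partial_r\bU=D+2I,\qquad
(n-2s)D+nI=r(D+I)'-2rJ .
\]
Consequently
\[
\frac{rH'}{H}=2N+\frac{2rI}{h},\qquad
N'=\frac{2r}{h}\Big(J-\frac{(D+I)(D+2I)}{h}\Big)+\frac{2sI}{h}.
\]
The integral in \eqref{defect} equals $J-(D+I)(D+3I)/h$, so \eqref{defect}
follows. In particular $2N\le rH'/H\le2N+rN'/s$.

By \eqref{growth} and \eqref{sup}, $H\le Cr^{2\gamma}$ for large $r$. Hence
$0<N\le\gamma<2s$, and integration gives \eqref{doubling}. The limit of $N$
at infinity is that of $\log H/(2\log r)$, which is independent of $x$ by
\eqref{sup}. The boundedness of $\nabla_x\bU$ and $y^a\bU_y$ gives
$N=O(r^{2s})$ as $r\to0$.
\end{proof}

A \emph{sequence of rescalings} is a sequence
\[
\bU_k(X)=\frac{\bU\big((x_k,0)+r_kX\big)}{H(x_k,r_k)^{1/2}},
\qquad x_k\in\R^n,\quad r_k>0.
\]
The pair $\bU_k=(U_k,V_k)$ solves \eqref{ext} with
$\beta_k=r_k^{2s}H(x_k,r_k)$, and inherits stability and monotonicity from
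$\bU$. We write $u_k,v_k$ for its traces and $N_k(\rho)=N(x_k,\rho r_k)$.
By \eqref{sup} and \eqref{doubling},
\begin{equation}\label{kgrowth}
|\bU_k(X)|\le C(1+|X|)^d .
\end{equation}

We use the following result \cite[Theorem 1.1]{TVZ2}: \emph{there is
$\alpha_0=\alpha_0(n,s)>0$ such that any family of solutions of \eqref{ext}
in $B_1^+$, with arbitrary $\beta>0$, that is bounded in $L^\infty$ is
bounded in $C^{0,\alpha_0}(\overline{B^+_{1/2}})$ and relatively compact in
$H^1_a(B_{1/2}^+)$.}

Thus a subsequence of $\bU_k$ converges to a pair
$\bar\bU=(\bar U,\bar V)\not\equiv0$. The convergence is locally uniform in
$\overline{\Hs}$, strong in $H^1_{a,loc}$, and smooth in $\{y>0\}$. By
\eqref{kgrowth}, $\bar U$ and $\bar V$ are the Poisson extensions of their
traces $\bar u$ and $\bar v$. They both satisfy \eqref{grad}. We will pass
to subsequences without further comment.

We also need the divergence theorem in the following form. Let $\Xi$ be a
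vector field in $\Hs$, homogeneous of degree $m>-n$, such that $\Xi$ and
$\dv\Xi$ are integrable on $S$. If $\Xi$ has no flux through $\{y=0\}$, then
\begin{equation}\label{divS}
\int_S\dv\Xi=(m+n)\int_S\Xi\cdot X .
\end{equation}

\begin{lemma}\label{lim}
Consider a convergent sequence of rescalings with $\beta_k\to\infty$.
\begin{itemize}
\item[(i)] $\beta_ku_k^2v_k^2\to0$ in $L^1_{loc}$, and $\bar U$, $\bar V$
satisfy \eqref{noflux}.
\item[(ii)] Near a point where $\bar u>0$, the functions $\beta_kv_ku_k^2$
are bounded and $\beta_ku_kv_k^2\to0$ uniformly. In particular $\bar u$ is
$s$-harmonic in $\{\bar u>0\}$. The same holds with $u$ and $v$ exchanged.
\item[(iii)] If $N_k(\rho)\to\delta$ for all $\rho>0$, then $\bar\bU$ is
homogeneous of degree $\delta$, and
\begin{equation}\label{balance}
\av{\bar U\,\nabla_x\bar U+\bar V\,\nabla_x\bar V}=0 .
\end{equation}
\end{itemize}
\end{lemma}

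\begin{proof}
(i) Testing with cutoff functions shows that $\beta_k(u_kv_k^2+v_ku_k^2)$ is
bounded in $L^1_{loc}$. Hence $\bar u\bar v=0$, and $\min\{u_k,v_k\}\to0$
locally uniformly. The first claim now follows from
$u^2v^2\le\min\{u,v\}(uv^2+vu^2)$. For the second, test with $U_k\eta$ or
$V_k\eta$ and pass to the limit.

(ii) Suppose $u_k\ge c_0>0$ in $B_{2\rho}(x_0)$. Fix a smooth $\chi\ge0$
that vanishes in $B_\rho(x_0)$, has growth $|x|^d$, and is larger than all
the $v_k$ outside $B_{2\rho}(x_0)$. At a positive maximum of $v_k-\chi$ we
have $\beta_kc_0^2v_k\le-(-\Delta)^s\chi\le C$. Hence $v_k\le C/\beta_k$ in
$B_\rho(x_0)$, which gives (ii).

(iii) Integrating \eqref{defect} and letting $k\to\infty$ gives
$X\cdot\nabla\bar\bU=\delta\bar\bU$. Fix $e\in S^{n-1}$ and a radial cutoff
$\eta$. Testing \eqref{ext} with $\eta\,\partial_e\bU_k$, we find
\[
\int y^a\Big(|\nabla\bU_k|^2\partial_e\eta
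-2\,\partial_e\bU_k\cdot(\nabla\eta\cdot\nabla\bU_k)\Big)
+\beta_k\int u_k^2v_k^2\,\partial_e\eta=0 .
\]
By (i) and homogeneity, the limit of this identity is
\begin{equation}\label{transl}
\av{(x\cdot e)|\nabla\bar\bU|^2}=2\delta\av{\bar\bU\cdot\partial_e\bar\bU}.
\end{equation}
Apply \eqref{divS} to $y^a(x\cdot e)\bar U\nabla\bar U$, which has no flux
by \eqref{noflux}, and to $y^a\bar U^2e$. Both have degree $m=a+2\delta$, so
\begin{align*}
\av{(x\cdot e)|\nabla\bar U|^2+\bar U\partial_e\bar U}
&=(m+n)\,\delta\av{(x\cdot e)\bar U^2},\\
2\av{\bar U\partial_e\bar U}&=(m+n)\av{(x\cdot e)\bar U^2}.
\end{align*}
Thus $\av{(x\cdot e)|\nabla\bar U|^2}=(2\delta-1)\av{\bar U\partial_e\bar U}$,
and the same holds for $\bar V$. Comparison with \eqref{transl} gives
\eqref{balance}.
\end{proof}

\section{Some lemmas on monotone and stable solutions}

In this section $\beta>0$ is arbitrary. For $e\in S^{n-1}$ set
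\[
(\Phi_1,\Phi_2)=(\partial_eU,-\partial_eV),\qquad \phi_i=\Phi_i(\cdot,0).
\]
Differentiating \eqref{ext}, we get $\dv(y^a\nabla\Phi_i)=0$ and, on
$\{y=0\}$,
\begin{equation}\label{lin}
y^a\partial_y\Phi_1=\beta(v^2\phi_1-2uv\phi_2),\qquad
y^a\partial_y\Phi_2=\beta(u^2\phi_2-2uv\phi_1).
\end{equation}
From now on $\eta$ is Lipschitz with compact support. Testing with
$\Phi_i\eta^2$ gives
\begin{equation}\label{QPhi}
Q(\Phi_1\eta,\Phi_2\eta)=\int y^a(\Phi_1^2+\Phi_2^2)|\nabla\eta|^2 .
\end{equation}

\begin{lemma}\label{mon}
A solution that is monotone in a direction $\xi$ is stable. Moreover, if
$(\omega_1,\omega_2)=(\partial_\xi U,-\partial_\xi V)$ and
$\sigma_i=\Phi_i/\omega_i$, then
\begin{equation}\label{sigma}
\sum_i\int y^a\omega_i^2|\nabla\sigma_i|^2\eta^2
\le-2\sum_i\int y^a\omega_i^2\sigma_i\,\eta\,\nabla\sigma_i\cdot\nabla\eta .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{poisson} and the strong maximum principle, $\omega_i>0$ in
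$\overline{\Hs}$. Testing the equation of $\omega_i$ with $\omega_i\tau_i^2$,
where $\tau_i$ has compact support, gives
\[
Q(\omega_1\tau_1,\omega_2\tau_2)=\sum_i\int y^a\omega_i^2|\nabla\tau_i|^2
+2\beta\int uv\,\omega_1\omega_2(\tau_1-\tau_2)^2\ge0 .
\]
For \eqref{sigma}, take $\tau_i=\sigma_i\eta$ and use \eqref{QPhi}.
\end{proof}

\begin{lemma}\label{poin}
A stable solution satisfies
\begin{equation}\label{poincare}
\int y^a(\cT_U+\cT_V)\,\eta^2\le\int y^a|\nabla_x\bU|^2|\nabla\eta|^2 .
\end{equation}
So does every limit of its rescalings.
\end{lemma}

\begin{proof}
Almost everywhere,
$\cT_U=\sum_j|\nabla U_{x_j}|^2-\big|\nabla|\nabla_xU|\big|^2$. Also
$|\nabla u||\nabla v|\ge-\nabla u\cdot\nabla v$. Hence
\[
0\le Q(|\nabla_xU|\eta,|\nabla_xV|\eta)
\le\sum_{j=1}^nQ(U_{x_j}\eta,-V_{x_j}\eta)-\int y^a(\cT_U+\cT_V)\eta^2,
\]
and \eqref{QPhi} gives \eqref{poincare}. The inequality passes to the limit
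by Fatou's lemma on the left and strong convergence on the right.
\end{proof}

Let $\cE(f,g)=\frac12\iint(f(x)-f(z))(g(x)-g(z))K(x-z)\,dx\,dz$. For
compactly supported Lipschitz functions on $\R^n$, put
\[
q(f_1,f_2)=\cE(f_1,f_1)+\cE(f_2,f_2)
+\beta\int(v^2f_1^2+u^2f_2^2-4uvf_1f_2).
\]
By \cite{CS}, $q$ is the infimum of $Q$ over all extensions of $(f_1,f_2)$.
So stability gives $q\ge0$. We write $f^\pm=\max\{\pm f,0\}$.

\begin{lemma}\label{BV}
A stable solution satisfies
\begin{equation}\label{bv}
\int_{B_\rho(x)}\big(|\nabla u|+|\nabla v|\big)
\le C(n,s)\,\rho^{n-1}\osc_{B_{4\rho}^+(x)}\bU .
\end{equation}
Along a sequence of its rescalings, the functions $\phi_i^\pm$ therefore
converge weakly to measures $\mu_i^\pm$. For every ball $B$,
\begin{equation}\label{mu}
\iint_{B\times B}K(x-z)\,d\mu_i^+(x)\,d\mu_i^-(z)<\infty .
\end{equation}
\end{lemma}

\begin{proof}
We have $\cE(|f|,|f|)=\cE(f,f)-4\iint f^+(x)f^-(z)K(x-z)$. For $\eta\ge0$,
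use $q(|\phi_1|\eta,|\phi_2|\eta)\ge0$, then
$q(\phi_1\eta,\phi_2\eta)\le Q(\Phi_1\eta,\Phi_2\eta)$, and then
\eqref{QPhi}. This gives
\begin{equation}\label{pm}
4\sum_i\iint(\phi_i^+\eta)(x)\,(\phi_i^-\eta)(z)\,K(x-z)
\le\int y^a|\nabla\bU|^2|\nabla\eta|^2 .
\end{equation}

Let $\ell$ be the oscillation in \eqref{bv}. Since $y^a\bU_y$ has
nonnegative components on $\{y=0\}$, Caccioppoli's inequality for
$U-\inf U$ and $V-\inf V$ gives
$\int_{B^+_{2\rho}(x)}y^a|\nabla\bU|^2\le C\rho^{n-2s}\ell^2$. Take $\eta$
equal to $1$ in $B^+_\rho(x)$ and supported in $B^+_{2\rho}(x)$. Then
\eqref{pm} and an integration by parts give, respectively,
\[
\int\phi_i^+\eta\int\phi_i^-\eta\le C\rho^{2n-2}\ell^2,\qquad
\Big|\int\phi_i^+\eta-\int\phi_i^-\eta\Big|\le C\rho^{n-1}\ell .
\]
These two bounds imply \eqref{bv}. Finally, \eqref{mu} follows from
\eqref{pm} by lower semicontinuity.
\end{proof}

\section{Planar cones and proof of Theorem \ref{T2}}

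Let $\delta=s+\kappa$, $w=\nabla_xU$ and
$\partial_\theta=x_1\partial_{x_2}-x_2\partial_{x_1}$. We use the quantities
\[
A=\av{U^2},\qquad B=\av{2yUU_y},\qquad M=\av{y^2|\nabla U|^2},
\]
\[
E=\av{|\nabla U|^2},\qquad W=\av{|w|^2},\qquad T=\av{(\partial_\theta U)^2}.
\]
The only solutions that depend on $y$ alone are $c_1+c_2y^{2s}$, and
$0<\delta<2s$. Hence $w\not\equiv0$ and $W>0$.

\begin{lemma}\label{ident}
We have $2T=W+sB-M$. In particular, $2T\ge W$.
\end{lemma}

\begin{proof}
We apply \eqref{divS}, with $n=2$, to four vector fields.

The field $y^aU\nabla U$ has degree $2\kappa$ and no flux, by
\eqref{noflux}. It gives
\begin{equation}\label{i1}
E=2(1+\kappa)\,\delta A .
\end{equation}

The fields $y^{1+a}U^2e_y$ and $y^{2+a}U\nabla U$ have degree $2+2\kappa$.
They give
\[
2(1-s)A+B=(4+2\kappa)\av{y^2U^2},\qquad
M+B=(4+2\kappa)\,\delta\av{y^2U^2}.
\]
Setting $L=\delta B-M$, we deduce
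\begin{equation}\label{i2}
L=B-2(1-s)\,\delta A .
\end{equation}

The field $y^{1+a}(|\nabla U|^2e_y-2U_y\nabla U)$ has degree $2\kappa$ and
divergence $y^a\big(2(1-s)|\nabla U|^2-2U_y^2\big)$. Its flux through
$\{y=\varepsilon\}\cap B_1^+$ tends to zero along a sequence
$\varepsilon\to0$, because $U\in H^1_a(B_1^+)$. Since $\av{U_y^2}=E-W$, we get
\begin{equation}\label{i3}
W=sE-(1+\kappa)L .
\end{equation}

On $S$ we have $|x|^2=1-y^2$ and $x\cdot w=\delta U-yU_y$. Therefore
\[
(\partial_\theta U)^2=|x|^2|w|^2-(x\cdot w)^2
=|w|^2-y^2|\nabla U|^2-\delta^2U^2+2\delta\,yUU_y,
\]
so $T=W+L-\delta^2A$. Using \eqref{i3}, \eqref{i1} and \eqref{i2} in turn,
\begin{align*}
2T-W&=sE+(1-\kappa)L-2\delta^2A\\
&=(1-\kappa)L-2\kappa(1-s)\,\delta A=L-\kappa B=sB-M .
\end{align*}
Finally, $sB-M=\av{y\,(2sUU_y-y|\nabla U|^2)}\ge0$ by \eqref{grad}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
We may assume $\av{\cT_U}<\infty$. The rotation of $w$ along horizontal
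circles is measured by
\[
G:=U_{x_1}\,\partial_\theta U_{x_2}-U_{x_2}\,\partial_\theta U_{x_1}.
\]
Where $w\neq0$, we have
$|G|=|w|^2\,\big|\partial_\theta(w/|w|)\big|$. Thus
\begin{equation}\label{Gbd}
|G|\le|x|\,|w|\,\cT_U^{1/2}.
\end{equation}

Let $\Omega=\partial_\theta U$. From
$\partial_\theta U_{x_1}=\Omega_{x_1}-U_{x_2}$ and
$\partial_\theta U_{x_2}=\Omega_{x_2}+U_{x_1}$ we get
\[
y^a\big(G-|w|^2\big)=\dv\Xi,\qquad \Xi:=y^a\,\Omega\,(-U_{x_2},U_{x_1},0).
\]
The field $\Xi$ is horizontal, has degree $2\kappa$, and satisfies
$\Xi\cdot X=-y^a\Omega^2$. By \eqref{divS} and Lemma \ref{ident},
\[
-\av G=2(1+\kappa)T-W\ge\kappa W>0 .
\]
Together with \eqref{Gbd}, this gives
\[
\kappa W\le\av{|x|^2|w|^2}^{1/2}\av{\cT_U}^{1/2}<W^{1/2}\av{\cT_U}^{1/2}.
\]
The last inequality is strict because $|x|<1$ on $S$.
\end{proof}

\section{Homogeneous limits}

From now on, $(u,v)$ satisfies the hypotheses of Theorem \ref{T4}.

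\begin{prop}\label{cones}
Consider a convergent sequence of rescalings such that $\beta_k\to\infty$
and $N_k(\rho)\to\delta\in(0,2s)$ for all $\rho>0$. Then $\delta=s$, and
there are $e\in S^{n-1}$ and $c>0$ such that
\[
\bar U=c\,\Lambda(e\cdot x,y),\qquad \bar V=c\,\Lambda(-e\cdot x,y).
\]
\end{prop}

\begin{proof}
By Lemma \ref{lim}, $\bar\bU$ is homogeneous of degree $\delta$. Put
$\kappa=\delta-s$. We claim that
\begin{equation}\label{claim}
\bar u=c_1(e_1\cdot x)_+^\delta,\qquad \bar v=c_2(e_2\cdot x)_+^\delta
\end{equation}
for some $c_1,c_2\ge0$ and unit vectors $e_1,e_2$.

\smallskip
\emph{Case 1: $\partial_\xi\bar\bU\not\equiv0$ for one of the directions of
monotonicity $\xi$.}
Each of $\partial_\xi\bar U$ and $-\partial_\xi\bar V$ is either positive in
$\Hs$ or identically zero. By \eqref{balance}, both are positive.

Fix $e\in S^{n-1}$ and a radial cutoff $\eta$, and apply \eqref{sigma} to
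$\bU_k$. Let $\mathcal A_k$ be its left-hand side. By the Cauchy--Schwarz
inequality, $\mathcal A_k\le4\int y^a|\nabla\bU_k|^2|\nabla\eta|^2\le C$.

We split the right-hand side of \eqref{sigma} at $y=\varepsilon$. On
$\{y\ge\varepsilon\}$, the functions $\sigma_i$ converge smoothly to
functions $\bar\sigma_i$ that are homogeneous of degree zero. Since
$\nabla\bar\sigma_i\cdot\nabla\eta=0$, this part tends to zero. The other
part is at most
\[
2\mathcal A_k^{1/2}
\Big(\int_{\{y<\varepsilon\}}y^a|\nabla\bU_k|^2|\nabla\eta|^2\Big)^{1/2}.
\]
By strong convergence, this is small with $\varepsilon$, uniformly in $k$.
Hence $\mathcal A_k\to0$, and the $\bar\sigma_i$ are constant.

As $e$ is arbitrary, each of $\bar u$ and $\bar v$ depends on one variable.
They are also nonnegative, homogeneous and monotone, so \eqref{claim} holds.

\smallskip
\emph{Case 2: $\partial_\xi\bar\bU\equiv0$ for all the $n-2$ directions.}
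This includes the case $n=2$. After a rotation, $\bar\bU$ depends only on
$(x_1,x_2,y)$. Using wide cutoffs in the other variables, we see that
\eqref{noflux} and \eqref{poincare} hold in $\R^3_+$. We work in $\R^3_+$
until the sign of $\kappa$ is settled.

Suppose $\kappa>0$. In \eqref{poincare} take
$\eta=|X|^{-\kappa}\zeta(j^{-1}\log|X|)$, with $0\not\equiv\zeta\in
C_c^\infty(\R)$. Both integrands then have degree $-3$, apart from the
factors involving $\zeta$. Dividing by $j$ and letting $j\to\infty$, we find
\[
\av{\cT_{\bar U}+\cT_{\bar V}}
\le\kappa^2\av{|\nabla_x\bar U|^2+|\nabla_x\bar V|^2}.
\]
This contradicts Theorem \ref{T2}, applied to each nonzero component. Hence
$\kappa\le0$.

It follows that
$\int_{B_R^+}y^a|\nabla_x\bar\bU|^2=CR^{2+2\kappa}\le CR^2$ for $R\ge1$.
A logarithmic cutoff in \eqref{poincare} then gives
$\cT_{\bar U}=\cT_{\bar V}=0$. If $\bar U\not\equiv0$, then
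$\nabla_x\bar U$ has a constant direction $e_1$ in some open set. By
analyticity, it is parallel to $e_1$ everywhere. Thus
$\bar u=c_+t_+^\delta+c_-(-t)_+^\delta$, with $t=e_1\cdot x$.

Suppose that $c_+$ and $c_-$ are both positive, and apply Lemma \ref{BV}
in $\R^n$ with $e=e_1$. We have $\mu_1^\pm\ge(\partial_{e_1}\bar u)^\pm$.
The slabs $\{\varepsilon<t<2\varepsilon\}$ and
$\{\varepsilon<-t<2\varepsilon\}$ therefore contribute at least
$c\,\varepsilon^{2\delta-2s-1}$ to the integral in \eqref{mu}, with
$B=B_1$. This is unbounded as $\varepsilon\to0$, because $\delta\le s$. So
$c_+c_-=0$. The same argument applies to $\bar v$, and \eqref{claim} holds.

\smallskip
\emph{Conclusion.} For $t>0$, $(-\Delta)^st_+^\delta$ is a positive multiple
of $\sin(\pi(s-\delta))\,t^{\delta-2s}$. Since $c_1$ and $c_2$ are not both
zero, Lemma \ref{lim}(ii) gives $\delta=s$. Thus
$\bar U=c_1\Lambda(e_1\cdot x,y)$ and $\bar V=c_2\Lambda(e_2\cdot x,y)$. Now
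\eqref{balance} reads $c_1^2e_1+c_2^2e_2=0$, so $c_1=c_2$ and $e_2=-e_1$.
\end{proof}

The rescalings with $x_k=0$ and $r_k\to\infty$ satisfy the hypotheses of
Proposition \ref{cones} with $\delta=d$. Therefore
\begin{equation}\label{ds}
d=s .
\end{equation}
By \eqref{sup} and \eqref{doubling}, this already gives
$u+v\le C(1+|x|)^s$.

Proposition \ref{cones} also improves the H\"older exponent $\alpha_0$.

\begin{lemma}\label{holder}
Let $0<\alpha<s$. There is $C$ such that, for all $x\in\R^n$ and
$0<\rho\le R$,
\[
\osc_{B_\rho^+(x)}\bU\le C\,(\rho/R)^\alpha H(x,R)^{1/2}.
\]
\end{lemma}

\begin{proof}
By Lemma \ref{alm} and \eqref{ds}, there is $r(x)$ with $N(x,r(x))=\alpha$.
We claim that
\begin{equation}\label{small}
\osc_{B_\rho^+(x)}\bU\le C\big(\rho/r(x)\big)^sH(x,r(x))^{1/2}
\qquad\text{for }\rho\le r(x),
\end{equation}
with $C$ independent of $x$.

If not, the best constants blow up along some sequence $x_k$. Consider the
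rescalings with $r_k=r(x_k)$. It is enough to show that, along a
subsequence, $\beta_ku_kv_k^2$ and $\beta_kv_ku_k^2$ are bounded in a fixed
neighborhood of the origin. Indeed, $s<\min\{1,2s\}$, so interior regularity
\cite{Si} and \eqref{kgrowth} then bound $\bU_k$ in $C^{0,s}$ near the
origin, a contradiction.

The required bound is clear if $\beta_k$ is bounded. If $\beta_k\to\infty$
and $\bar\bU(0)\ne0$, it is Lemma \ref{lim}(ii).

Suppose finally that $\beta_k\to\infty$ and $\bar\bU(0)=0$. By Lemma
\ref{lim}(i), $N_k$ converges to a nondecreasing function $\bar N$, and
$\bar N(1)=\alpha$. Since $|\bar\bU|\le C|X|^{\alpha_0}$ near the origin,
the upper bound in \eqref{doubling} gives $\bar N\ge\alpha_0$. Hence
$\delta:=\bar N(0^+)\in(0,\alpha]$. Choose $\rho_k\to0$ so slowly that
$\beta_k\rho_k^{4s}\to\infty$ and $N_k(\rho\rho_k)\to\delta$ for every
$\rho>0$. By \eqref{doubling}, the rescalings with centers $x_k$ and radii
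$\rho_kr_k$ have parameters at least $c\beta_k\rho_k^{4s}$. Proposition
\ref{cones} gives $\delta=s$, which is impossible. This proves \eqref{small}.

If $r(x)\le\rho\le R$, then \eqref{doubling} gives
$H(x,\rho)\le(\rho/R)^{2\alpha}H(x,R)$, and we conclude by \eqref{sup}.
If $\rho<r(x)\le R$, we combine this bound at the radius $r(x)$ with
\eqref{small}. If $R<r(x)$, we use \eqref{small} and
$H(x,r(x))\le C(r(x)/R)^{2s}H(x,R)$.
\end{proof}

\section{Proof of Theorems \ref{T3} and \ref{T4}}\label{sec:end}

Take a convergent sequence of rescalings with $x_k=0$ and $r_k\to\infty$.
Let $e$ be the direction given by Proposition \ref{cones}. Fix
$\xi\in S^{n-1}$ with $\xi\cdot e>0$, and set
\[
\phi_1=\partial_\xi u_k,\qquad \phi_2=-\partial_\xi v_k,\qquad
g=\phi_1^-+\phi_2^- .
\]
We will prove that $g=0$ in $B_{1/2}$ for large $k$. All constants below are
independent of $k$.

\smallskip
\emph{Step 1: preliminary bounds.} Fix $\alpha$ with
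$\max\{0,2s-1\}<\alpha<s$. From \eqref{bv}, Lemma \ref{holder},
\eqref{kgrowth} and \eqref{ds} we get
\begin{align}
\int_{B_t(x)}\big(|\phi_1|+|\phi_2|\big)&\le Ct^{n-1+\alpha}
&&\text{for }x\in B_2,\ t\le1,\label{morrey}\\
\int_{B_R}\big(|\phi_1|+|\phi_2|\big)&\le CR^{n-1+s}
&&\text{for }R\ge1.\label{tails}
\end{align}

The weak limits of $\phi_1$ and $\phi_2$ are nonnegative and do not vanish
identically in $B_1$. Hence, for large $k$,
\begin{equation}\label{mass}
\int_{B_2}\phi_i^+\ge c>0 .
\end{equation}
It also follows that $\mu_i^+\ge\mu_i^-$, so \eqref{mu} gives
$\iint_{B\times B}K\,d\mu_i^-d\mu_i^-<\infty$. Dividing $B$ into cubes of
side $t$, we see that this integral is at least $c\,t^{-2s}\mu_i^-(B)^2$ for
all small $t$. Therefore $\mu_i^-=0$. Together with \eqref{tails}, this
yields
\begin{equation}\label{start}
\int_{\R^n}\frac{g(z)}{(1+|z|)^{n+2s}}\,dz\to0\qquad\text{as }k\to\infty .
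\end{equation}

\smallskip
\emph{Step 2: an inequality for $g$.} By \eqref{tails}, we may differentiate
the nonlocal system:
\[
(-\Delta)^s\phi_1+\beta_k(v_k^2\phi_1-2u_kv_k\phi_2)=0,\qquad
(-\Delta)^s\phi_2+\beta_k(u_k^2\phi_2-2u_kv_k\phi_1)=0 .
\]
Let $\eta$ be supported in $\overline{B_1}$. Test these equations with
$-\phi_1^-\eta^2$ and $-\phi_2^-\eta^2$, add the results, and use
$\phi_i\ge-\phi_i^-$ in the coupling terms. Comparison with
$q(\phi_1^-\eta,\phi_2^-\eta)\ge0$ gives
\[
\sum_i\cE(\phi_i,-\phi_i^-\eta^2)\le\sum_i\cE(\phi_i^-\eta,\phi_i^-\eta).
\]
Expanding both sides, this becomes
\begin{multline*}
\sum_i\iint\phi_i^-(x)\,\eta(x)^2\,\phi_i^+(z)\,K(x-z)\\
\le\frac12\sum_i\iint\phi_i^-(x)\,\phi_i^-(z)\,
\big(\eta(x)-\eta(z)\big)^2K(x-z).
\end{multline*}
By \eqref{mass}, we obtain
\begin{equation}\label{key}
c\int g\,\eta^2\le\iint g(x)g(z)\big(\eta(x)-\eta(z)\big)^2K(x-z).
\end{equation}

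\smallskip
\emph{Step 3: iteration.} For $j\ge0$ let $\rho_j=\frac12+2^{-j}$ and
$m_j=\int_{B_{\rho_j}}g$. Put
\[
\vartheta=\frac{1+\alpha-2s}{n-1+\alpha}>0,\qquad
b=\max\{2^{n+3},4^{1/\vartheta}\}.
\]
We show that, for a small $\varepsilon\in(0,1)$ and all large $k$,
\begin{equation}\label{ind}
m_j\le\varepsilon b^{-j}\qquad\text{for all }j\ge0 .
\end{equation}
By \eqref{start}, for large $k$ this holds for $j=0,1$, and also
$\int_{|z|\ge3/2}g|z|^{-n-2s}\le\varepsilon$.

Assume \eqref{ind} up to some $j\ge1$. In \eqref{key} take $\eta$ with
$\eta=1$ in $B_{\rho_{j+1}}$, $\eta=0$ outside $B_{\rho_j}$, and
$|\nabla\eta|\le2^{j+1}$.

Consider first the pairs $(x,z)$ with one point outside $B_{\rho_{j-1}}$.
For $i\le j-2$, the shell $B_{\rho_i}\setminus B_{\rho_{i+1}}$ is at distance
at least $2^{-i-2}$ from $B_{\rho_j}$. So these pairs contribute at most
\[
C\Big(\varepsilon+\sum_{i=0}^{j-2}2^{i(n+2s)}m_i\Big)\int g\,\eta^2
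\le C\varepsilon\int g\,\eta^2 .
\]
For small $\varepsilon$, this is absorbed by the left-hand side of
\eqref{key}.

The remaining pairs contribute at most
\[
C4^jm_{j-1}\sup_{x\in B_2}\int_{B_{\rho_{j-1}}}g(z)\,|x-z|^{2-n-2s}\,dz .
\]
By \eqref{morrey}, the last integral is at most
$Ct^{1+\alpha-2s}+m_{j-1}t^{2-n-2s}$ for every $t\in(0,1]$. Choosing
$t^{n-1+\alpha}=m_{j-1}$, we bound it by $Cm_{j-1}^\vartheta$. Therefore
\[
m_{j+1}\le C4^jm_{j-1}^{1+\vartheta}
\le4Cb^2\varepsilon^\vartheta\cdot\varepsilon b^{-j-1}.
\]
This proves \eqref{ind} if $4Cb^2\varepsilon^\vartheta\le1$. Letting
$j\to\infty$, we find that $g=0$ in $B_{1/2}$.

\smallskip
\emph{Step 4: conclusion.} In the original variables,
$\partial_\xi u\ge0\ge\partial_\xi v$ in $B_{r_k/2}$ for all large $k$, and
hence in $\R^n$. This holds whenever $\xi\cdot e>0$ and, by continuity, also
when $\xi\cdot e=0$. In the latter case it holds for both $\xi$ and $-\xi$,
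so $\partial_\xi u=\partial_\xi v=0$. Thus $u$ and $v$ depend only on
$e\cdot x$. The growth bound was obtained after \eqref{ds}, and Theorem
\ref{T4} is proved.

For $n=2$, Theorem \ref{T4} requires only stability. For $n=3$, it requires
stability and one direction of monotonicity, and the former follows from the
latter by Lemma \ref{mon}. This proves Theorem \ref{T3}. \qed

\end{document}
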